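\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A heat kernel proof of convergence to a single\\ Fisher-KPP wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Fisher-KPP equation with an initial condition that agrees with a step function outside a bounded interval. By a theorem of Bramson, the solution converges to the minimal speed traveling wave placed at $2t-(3/2)\log t-x_\infty$, for some constant $x_\infty$. We give a short, self-contained proof of this theorem, with an algebraic rate of convergence near the front. It takes place in the frame moving with the constant speed $2$, and its only tools are the maximum principle and the Duhamel formula for the heat equation.
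\end{abstract}

\section{Introduction}

This paper concerns the bounded solution of the Fisher-KPP equation
\begin{equation}\label{kpp}
u_t-u_{xx}=u-u^2,\qquad t>0,\quad x\in\R,
\end{equation}
with $u(0,\cdot)=u_0$. We assume that $u_0:\R\to[0,1]$ is measurable, equals $1$ on $(-\infty,x_1]$ and vanishes on $[x_2,+\infty)$, for some $x_1<x_2$.

The slowest traveling waves of \eqref{kpp} have speed $2$. Their profiles are the translates of a strictly decreasing function $\phi_*$ that solves
\begin{equation}\label{wave}
-\phi_*''-2\phi_*'=\phi_*-\phi_*^2,\qquad \phi_*(-\infty)=1,\quad\phi_*(+\infty)=0,
\end{equation}
see \cite{KPP,AW}. As usual, we fix the translate by requiring that $\phi_*(x)=(x+k+o(1))e^{-x}$ as $x\to+\infty$, for some $k\in\R$.\footnote{This classical expansion is easy to check. The origin is a stable node of the ODE, with the double eigenvalue $-1$, so any profile satisfies $\phi=O(e^{-3x/4})$ as $x\to+\infty$. Then $V=e^x\phi$ satisfies $0<V''=e^x\phi^2=O(e^{-x/2})$, whence $V=Ax+B+o(1)$. As $V$ is positive and convex, and $V(-\infty)=0$, we have $A>0$. A translation makes $A=1$.} With the notation $x_+=\max(x,0)$, this gives
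\begin{equation}\label{tail}
|e^x\phi_*(x)-x_+|\le C\qquad\hbox{for all $x\in\R$.}
\end{equation}

The study of \eqref{kpp} goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. When $u_0$ is a step function, the latter found a shift $\sigma(t)=2t+o(t)$ such that
\begin{equation}\label{shape}
\lim_{t\to+\infty}u(t,x+\sigma(t))=\phi_*(x).
\end{equation}
Uchiyama \cite{Uchiyama} and Lau \cite{Lau} extended this convergence to wide classes of initial conditions by analytic methods. The shift was determined up to $o(1)$ by Bramson.

\begin{thm}[\cite{Bramson1,Bramson2}]\label{main}
For each $u_0$ as above, there exists $x_\infty\in\R$ such that
\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \sup_{x\in\R}\Big|u\Big(t,x+2t-\frac32\log t-x_\infty\Big)-\phi_*(x)\Big|=0.
\end{equation}
In particular, every shift for which \eqref{shape} holds satisfies
\[
\sigma(t)=2t-\frac32\log t-x_\infty+o(1)\qquad\hbox{as $t\to+\infty$.}
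\]
\end{thm}

Bramson's proof rests on the Feynman-Kac formula and on fine estimates for Brownian bridges. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} located the front up to $O(1)$ by PDE methods. Building on that result, Nolen, Roquejoffre and Ryzhik \cite{NRR} gave a PDE proof of the full theorem, which is the simplest one we know of and the closest to ours. They pass to the frame $2t-(3/2)\log t$ and then to self-similar variables. There they combine a spectral perturbation lemma, barriers on moving half-lines and a compactness argument. One more barrier carries the result back to the front.

We keep the plan of \cite{NRR}: first describe the solution at the diffusive scale, then deduce its behavior at the front. However, we stay in the frame $2t$, where the linear part of the equation is exactly the heat equation and the waves are exact steady states. The first step then comes down to the odd part of the Duhamel formula. The second is one application of an explicit inequality, Lemma~\ref{lem:compare} below, which also supplies the a priori bound needed in the first. No spectral theory, moving boundary or compactness is involved. We assume neither \eqref{shape} nor any information on the position of the front.

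Section~\ref{sec:2} discusses the probabilistic background and the origin of the ideas we use. Section~\ref{sec:3} sets up the notation and explains the argument informally. The proof occupies Sections~\ref{sec:4} and~\ref{sec:5}.

\section{Probabilistic links and related work}\label{sec:2}

Consider particles that diffuse with the generator $\partial_x^2$ and split in two at rate one, starting from a single particle at the origin. McKean \cite{McK} showed that the probability of finding a particle to the right of $x$ at time $t$ solves \eqref{kpp}, with a step function as the initial condition. In this case, Theorem~\ref{main} says that the recentered maximum converges in law. Roberts \cite{Roberts} gave a short probabilistic derivation of the centering up to $O(1)$, and convergence in law for branching random walks is proved in \cite{Aidekon,BDZ}. Our proof leads to the expression
\begin{equation}\label{shift}
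e^{-x_\infty}=\frac1{\sqrt{4\pi}}\lim_{t\to+\infty}\int_\R xe^xu(t,x+2t)\,dx,
\end{equation}
which is known in that literature, see \cite{ABK}. Another familiar device there is to kill the particles along a straight line, at the price of logarithmic factors in the estimates. Lemma~\ref{lem:compare} is an analytic form of this device, applied to the difference of two solutions. The factor $1-e^{-xy/t}$ behind it is the probability that a Brownian bridge stays positive, already used in \cite{Bramson1}.

On the PDE side, comparison with a linear Dirichlet problem is central to \cite{Gartner,HNRR}. In particular, the sub-solution in \eqref{lower} below is of the kind used in \cite{HNRR}. The selection of a wave by matching it with the diffusive tail is found formally in \cite{EvS} and rigorously in \cite{NRR}. We also take from \cite{NRR} the observation that the nonlinearity has a favorable sign in the equation for the difference between the solution and a wave. The moment identity \eqref{moment} is related to the exact relations of Berestycki, Brunet and Derrida \cite{BBD,Brunet}: it is the derivative at $r=1$ of the balance law for $e^{-(1+r^2)t}\int e^{rx}u\,dx$. Expanding a solution of the heat equation in terms of moments is classical \cite{DZ}. Recently, Hu \cite{Hu} used weighted mass and moment balances, together with a flat barrier, to locate fronts on $\mathbb Z^d$ up to $O(1)$.

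The methods of \cite{HNRR,NRR} reach further than the present paper. They yield higher order terms in the front position \cite{NRR2,Graham}, and have been adapted to slowly decaying initial conditions \cite{AGX,Zhang}. Sharp convergence rates are also obtained in \cite{AHR}, and equations without a comparison principle are treated in \cite{AS}. The rate we obtain is not optimal.

\section{Strategy of the proof of Theorem \ref{main}}\label{sec:3}

\subsubsection*{The waves as steady states}

We make a single change of variables:
\[
v(t,x)=e^xu(t,x+2t),\qquad v_0(x)=e^xu_0(x).
\]
Since $0\le u\le1$, it turns \eqref{kpp} into
\begin{equation}\label{veq}
v_t-v_{xx}+e^{-x}v^2=0,\qquad 0\le v\le e^x.
\end{equation}
Both $0$ and the functions $e^x\phi_*(x+a)$, $a\in\R$, are steady solutions of \eqref{veq}. Note that $v_0$ is bounded and has finite moments of all orders. We denote the absorption term by $F=e^{-x}v^2$ and the heat kernel by $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. The Duhamel formula for \eqref{kpp}, with $-u^2$ as the source, becomes
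\begin{equation}\label{duhamel}
v(t,x)=\int_\R G(t,x-y)v_0(y)\,dy-\int_0^t\!\!\int_\R G(t-s,x-y)F(s,y)\,dy\,ds.
\end{equation}
We will also use the function
\begin{equation}\label{kernel}
K(t,x,y)=G(t,x-y)-G(t,x+y)=G(t,x-y)\big(1-e^{-xy/t}\big),\qquad x,y\in\R.
\end{equation}
For $x,y>0$, it is the Dirichlet heat kernel of the half-line.

\subsubsection*{Why does a dipole appear?}

Let us argue informally for a moment. The bound $v\le e^x$ makes the solution smaller than $t^{-2}$ at the point $x=-2\log t$, at all times. Thus, in order to estimate $v$ at a given time $t$, we may impose the Dirichlet condition at this fixed point. This shows that $F$ is localized in space and has size at most $t^{-3/2}$, up to logarithms. The loss of logarithms is harmless, because $3/2>1$ leaves $F$ integrable in time with room to spare.

Seen from the diffusive scale, $v$ is therefore produced by a source concentrated near $t=0$ and $x=0$. As $v$ is very small for $x<0$, its values for $x>0$ are close to $v(t,x)-v(t,-x)$. This odd function does not see the mass of the source, and its leading term is given by the first moment. We expect, then, that $v$ approaches a dipole:
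\begin{equation}\label{informal}
v(t,x)\approx\alpha\,\frac{x_+}{t^{3/2}}\,e^{-x^2/(4t)}.
\end{equation}

\subsubsection*{The choice of the wave}

By \eqref{tail}, the steady state $e^x\phi_*(x+a)$ has the slope $e^{-a}$ at $+\infty$. It matches \eqref{informal} in the range $\log t\ll x\ll\sqrt t$ when $e^{-a}=\alpha t^{-3/2}$, that is,
\begin{equation}\label{adef}
a=a(t)=\frac32\log t-\log\alpha.
\end{equation}
This is the shift in Theorem~\ref{main}. The approximation \eqref{informal} alone does not describe the front, since its error, $O(t^{-3/2+\eps})$, exceeds the size $t^{-3/2}$ of the solution there. We use it instead at an earlier time $t-\tau$, keep $a$ frozen, and let the difference between $v$ and the steady state evolve. The same Dirichlet condition as before damps the error near the front by a factor of about $\tau^{-1/2}$, while freezing $a$ costs a relative error of about $\tau/t$. Both are small for $\tau=t^{2/3}$.

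The quadratic form of the nonlinearity is not important. We use only \eqref{tail}, the bound $0\le F\le Ce^{-x}v^2$, and the fact that $F$ is a nondecreasing Lipschitz function of $v$. These remain true if $u-u^2$ is replaced by any $f\in C^2([0,1])$ with $f(0)=f(1)=0$, $f>0$ on $(0,1)$ and $f'\le f'(0)=1$, in which case $F=v-e^xf(e^{-x}v)$. The proof also covers compactly supported initial conditions, as explained at the end of Section~\ref{sec:4}.

\section{From the diffusive scale to a single wave}\label{sec:4}

We deduce Theorem~\ref{main} from two lemmas. The constants $C$ depend only on $u_0$ and on the exponent $\eps$ introduced below. All functions to which we apply the maximum principle are $O(e^{|x|})$ on bounded time intervals, so that it is valid on unbounded domains.

\begin{lem}\label{lem:compare}
Let $v_1$ and $v_2$ satisfy \eqref{veq}, and set $w=v_1-v_2$. For all $s\ge0$, $\tau>0$, $L>0$ and $x\in\R$, we have
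\begin{equation}\label{compare}
|w(s+\tau,x)|\le e^{-L}+\frac{(x+L)_+}{\tau}\int_\R G(\tau,x-y)\,(y+L)_+\,|w(s,y)|\,dy.
\end{equation}
\end{lem}

\noindent{\bf Proof.} We may assume that $s>0$, so that $w(s,\cdot)$ is continuous; the case $s=0$ follows by letting $s\to0$. For $x\le-L$ we have $|w|\le e^x\le e^{-L}$ at all times. For $x>-L$ we use the linear equation
\[
w_t-w_{xx}+cw=0,\qquad c=e^{-x}(v_1+v_2)\in[0,2].
\]
The function
\[
\overline w(s+\tau,x)=e^{-L}+\int_{-L}^\infty K(\tau,x+L,y+L)\,|w(s,y)|\,dy
\]
is positive and solves the heat equation, hence it is a super-solution. It dominates $|w|$ at $\tau=0$ and at $x=-L$, so $\pm w\le\overline w$ by the maximum principle. Now \eqref{compare} follows from \eqref{kernel} and the inequality $1-e^{-z}\le z$.~$\Box$

\medskip
The second lemma is the precise form of \eqref{informal}.

\begin{lem}\label{lem:dipole}
There exists $\alpha>0$ such that, for every $\eps\in(0,1/3)$,
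\begin{equation}\label{dipole}
\Big|v(t,x)-\alpha\,\frac{x_+}{t^{3/2}}\,e^{-x^2/(4t)}\Big|\le Ct^{-3/2+\eps}\qquad\hbox{for all $t\ge2$ and $x\in\R$.}
\end{equation}
\end{lem}

Its proof is given in Section~\ref{sec:5}. Let us first see how the two lemmas select the wave.

\begin{prop}\label{prop:rate}
Let $\eps\in(0,1/3)$, and define $a(t)$ by \eqref{adef}. For all $t\ge8$ and $\xi\le a(t)$, we have
\begin{equation}\label{rate}
|u(t,2t-a(t)+\xi)-\phi_*(\xi)|\le Ce^{-\xi}\,t^{-1/3+\eps}\log t.
\end{equation}
\end{prop}

\noindent{\bf Proof.} Fix $t\ge8$, and set
\[
a=a(t),\qquad\tau=t^{2/3},\qquad s=t-\tau\ge t/2,\qquad L=2\log t.
\]
Since $e^{-a}=\alpha t^{-3/2}$, it follows from \eqref{tail} that the steady state $W(y)=e^y\phi_*(y+a)$ satisfies
\[
|W(y)-\alpha t^{-3/2}y_+|\le\alpha t^{-3/2}(|a|+C)\le Ct^{-3/2}\log t,\qquad y\in\R.
\]
We also have $|s^{-3/2}e^{-y^2/(4s)}-t^{-3/2}|\le Ct^{-5/2}(\tau+y^2)$. Thus, Lemma~\ref{lem:dipole} at the time $s$ gives
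\begin{equation}\label{start}
|v(s,y)-W(y)|\le Ct^{-3/2}\Big(t^\eps+\frac{\tau y_++y_+^3}{t}\Big),\qquad y\in\R.
\end{equation}
Let $x\le0$. Then $y_+\le(y+L)_+\le|y-x|+L$ and, as $L\le C\sqrt\tau$,
\[
\int_\R G(\tau,x-y)\,(y+L)_+^j\,dy\le C\tau^{j/2},\qquad j=1,2,4.
\]
Inserting \eqref{start} into Lemma~\ref{lem:compare}, with $v_1=v$ and $v_2=W$, we obtain
\[
|v(t,x)-W(x)|\le t^{-2}+CLt^{-3/2}\Big(\frac{t^\eps}{\sqrt\tau}+\frac\tau t\Big)\le Ct^{-3/2}\,t^{-1/3+\eps}\log t.
\]
It remains to take $x=\xi-a$ and to multiply by $e^{-x}=\alpha^{-1}t^{3/2}e^{-\xi}$.~$\Box$

\subsubsection*{Proof of Theorem \ref{main}}

Set $x_\infty=-\log\alpha$ and $U(t,\xi)=u(t,2t-a(t)+\xi)$. By Proposition~\ref{prop:rate}, $U(t,\cdot)$ converges to $\phi_*$ uniformly on compact sets, and only the tails are left to control.

Let $\ell=x_2-x_1$. For $h\ge\ell$ and any $x$, either $u_0(x)=1$ or $u_0(x+h)=0$, so that $u_0(x+h)\le u_0(x)$. The comparison principle preserves this inequality. Therefore, for any $A>0$,
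\begin{equation}\label{tails}
\begin{array}{ll}
U(t,-A)\le U(t,\xi)\le1&\hbox{for $\xi\le-A-\ell$,}\\[3pt]
0\le U(t,\xi)\le U(t,A)&\hbox{for $\xi\ge A+\ell$.}
\end{array}
\end{equation}
Since $\phi_*$ is decreasing, we conclude that
\[
\limsup_{t\to+\infty}\ \sup_{\xi\in\R}|U(t,\xi)-\phi_*(\xi)|\le\max\{1-\phi_*(-A),\,\phi_*(A)\}.
\]
Letting $A\to+\infty$ proves \eqref{conv}. Finally, if $\sigma(t)$ satisfies \eqref{shape}, then \eqref{conv} implies that $\phi_*(\sigma(t)-2t+a(t))\to\phi_*(0)$. As $\phi_*$ is strictly decreasing, $\sigma(t)-2t+a(t)\to0$.~$\Box$

\subsubsection*{Other initial conditions}

Lemma~\ref{lem:dipole} and Proposition~\ref{prop:rate} only require that $0\le u_0\le1$, that $u_0$ vanishes on $[x_2,+\infty)$, and that it is not zero almost everywhere. Hence, they apply to each of the two fronts issued from a compactly supported initial condition. For $\lambda\ge x_2$, the comparison principle on $(\lambda,+\infty)$ gives $u(t,x)\le u(t,2\lambda-x)$ there. This inequality replaces \eqref{tails}, and shows that the convergence to the right-moving wave is uniform on the half-line $x\ge0$. The left-moving front is treated by symmetry.

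One may also allow $0\le u_0\le B$ in Theorem~\ref{main}, with $B>1$. Then $v\le Be^x$, the term $e^{-L}$ in \eqref{compare} becomes $Be^{-L}$, and only the constants change in \eqref{dipole} and \eqref{rate}. The tails are controlled by $\tilde u\le u\le\min(B\tilde u,1+Be^{-t})$, where $\tilde u$ is the solution starting from $\min(u_0,1)$.

\section{The diffusive scale and the proof of Lemma \ref{lem:dipole}}\label{sec:5}

Fix $\eps\in(0,1/3)$, and set $p=3/2-\eps$ and $\delta=\eps/2$. Note that $p>1$.

\subsubsection*{A rough upper bound}

For $t\ge2$, we apply Lemma~\ref{lem:compare} with $v_1=v$, $v_2=0$, $s=0$, $\tau=t$ and $L=2\log t$. As $G(t,\cdot)\le t^{-1/2}$, we get
\[
v(t,x)\le t^{-2}+\frac{(x+L)_+}{t^{3/2}}\int_\R(y+L)_+v_0(y)\,dy\le C(1+x_+)\frac{\log^2t}{t^{3/2}}.
\]
For $t\le2$, we simply have $v\le\sup v_0$, by \eqref{duhamel}. It follows that
\begin{equation}\label{vbound}
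v(t,x)\le C(1+t)^{-p}e^{\delta x},\qquad t\ge0,\quad x\in\R.
\end{equation}
Indeed, this is clear for $x\ge0$. For $x<0$, the bound $v\le e^x$ gives $v\le v^{1-\delta}e^{\delta x}$, and $\frac32(1-\delta)>p$.

Next, we have $F\le v$ for $x\le0$, while $F\le C(1+t)^{-2p}e^{-(1-2\delta)x}$ for $x\ge0$, by \eqref{vbound}. Hence
\begin{equation}\label{Fbound}
0\le F(t,x)\le C(1+t)^{-p}e^{-\delta|x|},\qquad t\ge0,\quad x\in\R.
\end{equation}

\subsubsection*{The first moment}

Multiplying \eqref{duhamel} by $x$ and integrating, we find
\begin{equation}\label{moment}
M(t):=\int_\R xv(t,x)\,dx=\int_\R yv_0(y)\,dy-\int_0^t\!\!\int_\R yF(s,y)\,dy\,ds.
\end{equation}
By \eqref{Fbound}, $M(t)$ has a finite limit $M_\infty$, and
\begin{equation}\label{Mrate}
|M(t)-M_\infty|\le Ct^{1-p}.
\end{equation}

Let us check that $M_\infty>0$. For $x\ge0$, the bound \eqref{vbound} gives $e^{-x}v\le q(t):=C(1+t)^{-p}$, so that $v_t-v_{xx}+q(t)v\ge0$ there. As $v(t,0)\ge0$, the maximum principle implies
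\begin{equation}\label{lower}
v(t,x)\ge\exp\Big(-\int_1^tq(s)\,ds\Big)\int_0^\infty K(t-1,x,y)v(1,y)\,dy,\qquad t>1,\quad x>0.
\end{equation}
Since $\int_0^\infty xK(t,x,y)\,dx=\int_\R xG(t,x-y)\,dx=y$, we deduce that
\[
\int_0^\infty xv(t,x)\,dx\ge\exp\Big(-\int_1^\infty q(s)\,ds\Big)\int_0^\infty yv(1,y)\,dy.
\]
The right side is a positive constant, because $q$ is integrable and $v(1,\cdot)>0$ by the strong maximum principle. The contribution of $x<0$ to $M(t)$ tends to zero, by \eqref{vbound}. Thus, $M_\infty>0$.

\subsubsection*{Convergence to the dipole: proof of Lemma \ref{lem:dipole}}

Let $t\ge2$. We write \eqref{duhamel} at the points $x$ and $-x$, and subtract:
\begin{equation}\label{odd}
v(t,x)-v(t,-x)=\int_\R K(t,x,y)v_0(y)\,dy-\int_0^t\!\!\int_\R K(t-s,x,y)F(s,y)\,dy\,ds.
\end{equation}
The kernel can be expressed through the dipole $D=-2G_x$:
\[
K(t,x,y)=\frac12\int_{-y}^yD(t,x+z)\,dz,\qquad D(t,x)=\frac{x}{\sqrt{4\pi}\,t^{3/2}}\,e^{-x^2/(4t)}.
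\]
By scaling, we have $|G|\le Ct^{-1/2}$, $|D|\le Ct^{-1}$, $|D_x|\le Ct^{-3/2}$ and $|D_t|\le Ct^{-2}$. Therefore, for all $x,y\in\R$,
\begin{align}
|K(t-s,x,y)-yD(t,x)|&\le C\big(y^2t^{-3/2}+|y|\,s\,t^{-2}\big),&&0\le s\le t/2,\label{early}\\
|K(t-s,x,y)|&\le C\min\big\{(t-s)^{-1/2},\,|y|(t-s)^{-1}\big\},&&t/2<s<t.\label{late}
\end{align}
In \eqref{odd}, we replace $K$ by $yD(t,x)$ in the first integral and in the part $s\le t/2$ of the second. According to \eqref{moment}, this produces exactly $M(t/2)D(t,x)$. We bound the error by \eqref{early}, and the part $s>t/2$ by \eqref{late}. After integrating in $y$ with the help of \eqref{Fbound}, we arrive at
\begin{align*}
|v(t,x)-v(t,-x)-M(t/2)D(t,x)|&\le Ct^{-3/2}+C\int_0^{t/2}\frac{t^{-3/2}+st^{-2}}{(1+s)^p}\,ds\\
&\quad+Ct^{-p}\int_0^{t/2}\min\{r^{-1/2},r^{-1}\}\,dr\\
&\le Ct^{-p}\log t.
\end{align*}
Moreover, $|M(t/2)-M_\infty|\,|D(t,x)|\le Ct^{-p}$ by \eqref{Mrate}, and $v(t,-|x|)\le Ct^{-p}$ by \eqref{vbound}. Hence
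\[
|v(t,x)-M_\infty D(t,x_+)|\le Ct^{-3/2+\eps}\log t,\qquad t\ge2,\quad x\in\R.
\]
Using this with $\eps/2$ in place of $\eps$ removes the logarithm. We obtain \eqref{dipole} with $\alpha=M_\infty/\sqrt{4\pi}>0$, which does not depend on $\eps$. This proves Lemma~\ref{lem:dipole}, and with it Theorem~\ref{main} and the formula \eqref{shift}.~$\Box$

\end{document}
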